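\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal gradient integrability in Lipschitz domains]{Optimal gradient integrability for parabolic $p$-Laplace equations with gradient-dependent sources in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that parabolic $p$-Laplace equations with gradient-dependent sources inherit the boundary gradient integrability of the elliptic problem. This holds for all $p>1$, on every bounded Lipschitz domain, under Dirichlet or Neumann conditions, and with no smallness of the gradient term. For data of the appropriate regularity, $\nabla u\in L^r$ after any waiting time $\delta>0$ for $r=\max\{p+1,np/(n-1)\}$, and for every finite $r$ on convex or smooth domains. The integral of $|\nabla u|^r$ grows at most like $\delta^{-(r-p)/p}$. Counterexamples show that the exponent for Lipschitz domains, the integrability required of the source, and the rate in $\delta$ are all optimal.
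\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain and $\Omega_T=\Omega\times(0,T)$. Fix $1<p<\infty$ and write $A(\xi)=|\xi|^{p-2}\xi$. We study the integrability of $\nabla u$ for the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-\dv A(\nabla u)=b(x,t,u,\nabla u)&\text{in }\Omega_T,\\
u=g(x)\ \text{ or }\ A(\nabla u)\cdot\nu=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=\phi&\text{in }\Omega,
\end{cases}
\end{equation}
where $\phi\in L^\infty(\Omega)$, $g\in L^\infty(\partial\Omega)$, and
\begin{equation}\label{growth}
|b(x,t,u,\nabla u)|\leq L|\nabla u|^{p-1}+\psi(x,t),\qquad \psi\in L^m(\Omega_T),\quad m>\frac{n+p}{p}.
\end{equation}
The constant $L\geq0$ is arbitrary. Put $X=W^{1,p}_0(\Omega)$ in the Dirichlet case and $X=W^{1,p}(\Omega)$ in the Neumann case. A weak solution is a function $u\in C([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$ with $u(\cdot,0)=\phi$, with trace $g$ in the Dirichlet case, such that
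\[
\int_\Omega u\varphi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\big(A(\nabla u)\cdot\nabla\varphi-u\,\partial_t\varphi-b\varphi\big)\,dx\,dt=0
\]
for $0\le t_1<t_2\le T$ and $\varphi\in W^{1,2}(0,T;L^2(\Omega))\cap L^p(0,T;X)$.

Higher integrability with a small, implicit gain is due to Kinnunen and Lewis \cite{KL} for $p>2n/(n+2)$. See \cite{Pa} for rough boundaries and \cite{BDGL} for smaller $p$. Large exponents are the subject of Calder\'on--Zygmund theory, initiated for these equations by Acerbi and Mingione \cite{AM}. Its global versions \cite{Bo,BOR,CNZ} concern Dirichlet problems in domains that are nearly flat at small scales. The sharp interior dependence on a source in $L^m$ was found for $p>2n/(n+2)$ by Andrade, B\"ogelein, Duzaar and Moring \cite{ABDM}.

On general Lipschitz domains the geometry limits the exponent. For the Laplacian, the best exponent valid on all such domains is $3$ if $n\geq3$ and $4$ if $n=2$ \cite{JK,FMM}. For the elliptic $p$-Laplacian, fractional differentiability on Lipschitz domains was obtained by Savar\'e \cite{Sa}.

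The closest work is that of Li and Zhao \cite[Theorem 1.1]{LZ}. They treat \eqref{P} on a ball, or a smooth domain, with $p\neq2$, small $L$, $m>(n+p)/(p-1)$, and $g\in W^{1-1/q,q}$ for $q=np/(n-1)$. They prove $\nabla u\in L^{p+\eps}$ away from the initial time for $\eps<\eps_*$, where $\eps_*$ is explicit and smaller than $2/(5n-1)$.

We keep their idea of using regularity in time to reduce the problem to an elliptic one, but carry it out without loss. At each level $\lambda$ we truncate the source, as in nonlinear interpolation \cite{Ta}, and estimate the distribution of the time derivative of the resulting solution. On most intrinsic cylinders that solution is close to a \emph{stationary} $p$-harmonic function. A covering argument in the manner of \cite{CP,AM} then applies. No gradient estimate for the homogeneous parabolic equation is used.

Define
\begin{equation}\label{exponents}
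\gamma=n(p-1)+p,\qquad r_m=\frac{m\gamma}{n+2-m},\qquad q_*=\max\Big\{p+1,\frac{np}{n-1}\Big\},
\end{equation}
with $r_m=\infty$ if $m\geq n+2$. By \eqref{growth}, $r_m>pm>n+p$.

Call $v\in X$ \emph{homogeneous} in a ball $B\subset\R^n$ if $\int_\Omega A(\nabla v)\cdot\nabla\varphi\,dx=0$ for all $\varphi\in X$ vanishing in $\Omega\setminus B$. The \emph{elliptic exponent} $s_\Omega$ is the supremum of those $s$ for which there are $C,R>0$ with
\begin{equation}\label{RH}
\Big(\rho^{-n}\int_{\Omega\cap B_\rho(x)}|\nabla v|^s\Big)^{1/s}\leq C\Big(\rho^{-n}\int_{\Omega\cap B_{2\rho}(x)}|\nabla v|^p\Big)^{1/p}
\end{equation}
whenever $x\in\R^n$, $\rho\leq R$, and $v$ is homogeneous in $B_{2\rho}(x)$. It depends on $p$ and on the boundary condition.

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,p,m,r,L,\Omega,T$ and on the norms of $\phi,g,\psi$ in the spaces named in the hypotheses.

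\begin{theorem}\label{main}
Let $u$ be a weak solution of \eqref{P}--\eqref{growth}, and let
\[
p<r<s_\Omega,\qquad r\leq r_m .
\]
In the Dirichlet case assume $g\in W^{1-1/r,r}(\partial\Omega)$. Then
\begin{equation}\label{est}
\int_{\Omega\times(\delta,T)}|\nabla u|^r\,dx\,dt\leq C\delta^{-(r-p)/p}\qquad\text{for }0<\delta<T.
\end{equation}
Moreover, for either boundary condition:
\begin{itemize}
\item[(i)] $s_\Omega>q_*$ for every bounded Lipschitz domain, so $r=q_*$ is admissible whenever $q_*\le r_m$;
\item[(ii)] $s_\Omega=\infty$ if $\Omega$ is convex or has $C^{1,\theta}$ boundary for some $\theta>0$.
\end{itemize}
\end{theorem}

\begin{remark}
For the data of \cite{LZ} we may take $r=\min\{np/(n-1),r_m\}$, on any Lipschitz domain and for any $L$. The gain $r-p$ is at least $\min\{p/(n-1),n\}$, and it equals $p/(n-1)$ if $p\leq n(n-1)$. For the exponents $p+\eps$ covered in \cite{LZ}, the blow-up factor becomes $\delta^{-\eps/p}$.
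\end{remark}

\begin{remark}
By the trace theorem, the assumption on $g$ is necessary for \eqref{est}; see \cite[Remark 1.4]{LZ}. Together with Proposition \ref{sharp1} below, this shows that on a ball Theorem \ref{main} gives the exact range of finite exponents and the exact rate. By Proposition \ref{sharp2}, $q_*$ is the largest exponent that works for all Lipschitz domains. We do not claim that $s_\Omega$ is the exact threshold on each individual domain.
\end{remark}

The temporal ingredient of the proof is the following estimate. Strong solutions are defined in Section \ref{prelim}.

\begin{theorem}\label{time}
Let $w$ be a strong solution on $(t_0,t_1)$ with bounded forcing $h$, and let $|w|\leq M$. Let $2\leq a<k$ and $\Phi(x)=\min\{x^a,x^k\}$. Then, for every $\sigma>0$,
\[
\iint (t-t_0)^k\Big(\frac{|\partial_tw|}{\sigma}-1\Big)_+^a\leq C(a,k,M)\iint(t-t_0)^k\,\Phi\Big(\frac{|h|+(t-t_0)^{-1}}{\sigma}\Big),
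\]
where the integrals are over $\Omega\times(t_0,t_1)$.
\end{theorem}

This is a maximal regularity estimate, related to the $L^2$ theory of Brezis \cite{Br} and, for $p=2$, to Lamberton's theorem \cite{La}. It serves here as a tool. The last two results establish optimality.

\begin{prop}\label{sharp1}
Let $\Omega=B_1$, $T=1$, $g=0$, and fix either boundary condition.
\begin{itemize}
\item[(i)] There is a solution with $b=0$ and continuous $\phi$ for which, for every $r>p$, \eqref{est} fails if $(r-p)/p$ is replaced by a smaller number.
\item[(ii)] If $(n+p)/p<m<n+2$ and $r>r_m$, there is a solution with $\phi=0$, $b=b(x,t)\in L^m(\Omega_T)$ and $\nabla u\notin L^r(\Omega\times(1/2,1))$.
\end{itemize}
\end{prop}

\begin{prop}\label{sharp2}
Let $n\geq2$, $p>1$, $r>q_*$, and fix either boundary condition. There are a bounded Lipschitz domain $\Omega$ and a bounded time-independent solution of \eqref{P}, with $g=0$ and $b=b(x)\in C_c^\infty(\Omega)$, such that $\nabla u\notin L^r(\Omega)$.
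\end{prop}

Section \ref{prelim} contains the sup bound and the comparison solutions. Theorem \ref{time} is proved in Section \ref{sectime}, and \eqref{est} in Section \ref{secmain}. Section \ref{secex} gives the counterexamples. The elliptic assertions (i) and (ii) of Theorem \ref{main} are established in the appendix.

\section{Preliminary}\label{prelim}

Write $l'=l/(l-1)$ and $[y]_M=\max\{-M,\min\{y,M\}\}$. In the Dirichlet case, let $G\in W^{1,r}(\Omega)$ be an extension of $g$, truncated so that $|G|\leq\|g\|_{L^\infty}$. In the Neumann case let $G=0$.

We use three standard inequalities on Lipschitz domains. First, if $v\in W^{1,p}(\Omega)$ vanishes outside a set $E$ with $|E|\leq|\Omega|/2$, then
\begin{equation}\label{sob}
\|v\|_{L^l}\leq C|E|^{\frac1l-\frac1p+\frac1n}\|\nabla v\|_{L^p}\qquad\text{for }1\le l<\infty,\ \ \tfrac1l\geq\tfrac1p-\tfrac1n .
\end{equation}
Second, Poincar\'e's inequality on small sub-balls gives, for a ball $B$ of small radius $\rho$ and any $\theta\in(0,1)$,
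\begin{equation}\label{interp}
\|v\|_{L^p(\Omega\cap2B)}\leq\theta\rho\|\nabla v\|_{L^p(\Omega\cap4B)}+C_\theta\rho^{-n/p'}\|v\|_{L^1(\Omega\cap4B)} .
\end{equation}
Third, put $\bar p=p(n+2)/n$ and $\alpha=(n+p)/(p(n+2))$. On any time interval in $(0,T)$,
\begin{equation}\label{psob}
\|v\|_{L^{\bar p}}\leq C\big(Y(v)^\alpha+Y(v)^{1/2}\big),\qquad Y(v)=\sup_t\int_\Omega v^2+\iint|\nabla v|^p .
\end{equation}
The term $Y(v)^{1/2}$ can be omitted if each $v(\cdot,t)$ vanishes on half of $\Omega$. Since $m>\bar p'$, \eqref{psob} shows that the source term in the weak formulation is integrable. Tests with functions of a weak solution are justified by Steklov averaging.

Let $\D(\xi,\zeta)=(A(\xi)-A(\zeta))\cdot(\xi-\zeta)$. We have $\D(\xi,\zeta)\geq(|\xi|^{p-1}-|\zeta|^{p-1})(|\xi|-|\zeta|)$. Distinguishing $|\xi|\geq2|\zeta|$ from $|\xi|<2|\zeta|$, as in \cite[Section 4.3]{LZ}, we get
\begin{equation}\label{defect}
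|\xi|^p\one_{\{|\xi|>2\lambda\}}\leq C(p)\D(\xi,\zeta)+2^p|\zeta|^p\one_{\{|\zeta|>\lambda\}}\qquad(\lambda>0).
\end{equation}

\begin{lemma}\label{bounded}
For every $L\geq0$ we have $\|u\|_{L^\infty(\Omega_T)}+\|\nabla u\|_{L^p(\Omega_T)}\leq C$.
\end{lemma}

\begin{proof}
Suppose that $u(\cdot,t_0)\leq K$ with $K\geq\|G\|_{L^\infty}$. For $l\geq K$, testing with $v=(u-l)_+$ on $(t_0,t_1)$ gives
\begin{equation}\label{en}
Y(v)\leq C\iint(v^p+\psi v).
\end{equation}
By \eqref{sob} there is $\eps_0\in(0,|\Omega|/2]$ such that the term $v^p$ can be absorbed if $|\{v(\cdot,t)>0\}|\leq\eps_0$ for all $t$. For a number $\tau_0>0$ to be fixed, let $t_1\leq\min\{t_0+\tau_0,T\}$ be maximal such that $\int_\Omega(u-K)_+^2\leq\eps_0$ on $[t_0,t_1]$.

Let $E(l)$ be the measure of $\{u>l\}$ in $\Omega\times(t_0,t_1)$. For $l\geq K+1$ the absorption applies by Chebyshev's inequality, and \eqref{psob} yields
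\[
\|v\|_{L^{\bar p}}^{1/\alpha}\leq C\|v\|_{L^{\bar p}}E(l)^{1-1/m-1/\bar p}.
\]
Hence, for $\tilde l>l$,
\[
(\tilde l-l)^{\bar p}E(\tilde l)\leq CE(l)^\chi,\qquad\chi=\frac{\alpha\bar p(1-1/m)-\alpha}{1-\alpha}.
\]
Since $\alpha\bar p=(n+p)/n$ and $m>(n+p)/p$, we have $\chi>1$. Stampacchia's lemma gives $u\leq K+C_1$ on $[t_0,t_1]$, with $C_1$ independent of $K,t_0,\tau_0$.

Now \eqref{en} with $l=K$ gives $\int_\Omega(u-K)_+^2(\cdot,t_1)\leq C(\tau_0+\tau_0^{1-1/m})$. This is less than $\eps_0$ for a small $\tau_0$ depending only on the data. By continuity in $L^2$, $t_1=\min\{t_0+\tau_0,T\}$. Finitely many steps bound $u$ from above, and the lower bound is symmetric. Testing with $u-G$ then bounds $\nabla u$ in $L^p$.
\end{proof}

Define $\E(v)=\frac1p\int_\Omega|\nabla v|^p$ for $v\in(G+X)\cap L^2(\Omega)$, and $\E=\infty$ elsewhere on $L^2(\Omega)$. This functional is convex and lower semicontinuous. We use \cite[Lemme 3.3, Th\'eor\`eme 3.6]{Br}: if $\E(w_0)<\infty$ and $h\in L^2(\Omega\times(t_0,t_1))$, there is a unique $w\in W^{1,2}(t_0,t_1;L^2(\Omega))$ with $w(t_0)=w_0$ such that $\E(w(t))$ is absolutely continuous on $[t_0,t_1]$ and, for a.e.\ $t$ and all $\varphi\in X\cap L^2(\Omega)$,
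\begin{equation}\label{strong}
\int_\Omega A(\nabla w)\cdot\nabla\varphi=\int_\Omega(h-w_t)\varphi,\qquad\frac{d}{dt}\E(w)=\int_\Omega(h-w_t)w_t .
\end{equation}
We call $w$ a \emph{strong solution with forcing} $h$.

\begin{lemma}\label{compare}
Let $|u|,|G|\leq M$, $f=b(x,t,u,\nabla u)$, $\E(u(t_0))<\infty$ and $h\in L^\infty$. There is a strong solution $w$ on $(t_0,t_1)$ whose forcing $\tilde h$ satisfies $|\tilde h|\leq2|h|$, such that $|w|\leq M+1$ and
\begin{equation}\label{cmp}
\sup_t\int_\Omega|u-w|^2+\iint\D(\nabla u,\nabla w)\leq3\iint|f-h|\,|u-w| .
\end{equation}
\end{lemma}

\begin{proof}
Solve the problem with $w(t_0)=u(t_0)$ and $\tilde h=h-|h|(w-[w]_M)$. This is possible by Picard iteration in $C([t_0,t_1];L^2)$, because $\tilde h$ is Lipschitz in $w$. We have $\pm\tilde h\leq0$ where $\pm w\geq M+1$. Testing with $(\pm w-M-1)_+$ therefore gives $|w|\leq M+1$, and so $|\tilde h|\leq2|h|$. Finally, test the difference of the two equations with $u-w$ and use $(w-[w]_M)(u-w)\leq0$.
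\end{proof}

\section{Distribution of the time derivative}\label{sectime}

\begin{proof}[Proof of Theorem \ref{time}]
Put
\[
\zeta=(t-t_0)^k,\qquad H=|h|+(t-t_0)^{-1},\qquad\Xi(\sigma)=\iint\zeta(|w_t|-\sigma)_+^2 .
\]

\noindent\textbf{Step 1.} \emph{A competitor of bounded speed.}
For $\eps>0$ let $\beta(y)=\beta_\eps(y)=\sigma[y/\eps]_1$ and $B(y)=\int_0^y\beta$. For a.e.\ $x$, solve backwards in time
\[
z_t=-\beta(w-z),\qquad z(t_1)=w(t_1),
\]
and set $y=y_\eps=w-z$. As $t$ decreases $z$ moves towards $w$, so $|z|\leq M$. The Picard iterates converge uniformly and stay bounded in $G+X$. Hence $z-G\in W^{1,\infty}(t_0,t_1;X)$ and $\nabla z_t=-\beta'(y)\nabla y$.

Write $F=h-w_t$. Since $\beta'\geq0$, the monotonicity of $A$ and \eqref{strong} give
\[
\frac{d}{dt}\E(z)=\int_\Omega A(\nabla z)\cdot\nabla z_t\geq\int_\Omega A(\nabla w)\cdot\nabla z_t=\int_\Omega Fz_t .
\]
So $e=\E(w)-\E(z)$ satisfies $e'\leq\int_\Omega Fy_t$ and $e(t_1)=0$. By convexity, $e\leq\int_\Omega Fy$. Multiplying by $\zeta$ and integrating, we obtain
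\[
0=\int(\zeta e)'\,dt\leq\iint\zeta Fy_t+\iint\zeta'Fy .
\]
Insert $F=h-y_t+\beta(y)$. We have $\iint\zeta\beta(y)y_t=-\iint\zeta'B(y)$ and $y\beta(y)-B(y)\leq\sigma\eps$. Therefore
\begin{equation}\label{follow}
\iint\zeta y_t^2\leq\iint\zeta hy_t+\iint\zeta'(h-y_t)y+O(\eps).
\end{equation}

\noindent\textbf{Step 2.} \emph{The limit $\eps\to0$.}
From $\partial_ty_\eps=w_t+\beta_\eps(y_\eps)$ and $y\beta_\eps(y)\geq\sigma(|y|-\eps)$ we get
\[
\partial_t|y_\eps-y_{\eps'}|^2\geq-2\sigma(\eps+\eps').
\]
Both functions vanish at $t_1$. Thus $y_\eps$ converges uniformly to some $y$, and $\partial_ty_\eps\rightharpoonup y_t$ in $L^2$. The limit satisfies \eqref{follow} without the error term, together with $|y|\leq2M$ and $|y_t-w_t|\leq\sigma$. On $E=\{y\neq0\}$ we have $y_t=w_t+\sigma\operatorname{sgn}y$, and off $E$ we have $y_t=0$, almost everywhere.

In particular $|y_t|\geq(|w_t|-\sigma)_+$. As $\zeta'=k\zeta/(t-t_0)$, Young's inequality in \eqref{follow} gives
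\begin{equation}\label{gl1}
\Xi(\sigma)\leq\iint\zeta y_t^2\leq C\iint_E\zeta H^2 .
\end{equation}
Next, $\partial_t|y|\geq(\sigma-|w_t|)\one_E$, while $\iint\zeta\,\partial_t|y|=-\iint\zeta'|y|\leq0$. Hence $\frac\sigma2\iint_E\zeta\leq\iint_E\zeta(|w_t|-\frac\sigma2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gl2}
\sigma^2\iint_E\zeta\leq4\,\Xi(\sigma/2).
\end{equation}

\noindent\textbf{Step 3.} \emph{Iteration.}
Split the last integral in \eqref{gl1} at the height $H=\theta\sigma$. For small $\theta=\theta(k,M)$, \eqref{gl2} gives
\[
\Xi(\sigma)\leq C\iint_{\{H>\theta\sigma\}}\zeta H^2+2^{-k}\,\Xi(\sigma/2).
\]
Since $\Xi\leq\Xi(0)<\infty$, we may iterate:
\[
\Xi(\sigma)\leq C\sum_{j\geq0}2^{-jk}\iint_{\{H>2^{-j}\theta\sigma\}}\zeta H^2\leq C\sigma^2\iint\zeta\min\{(H/\sigma)^2,(H/\sigma)^k\}.
\]
This is the assertion for $a=2$. For $a>2$ it suffices to combine it with the elementary bounds
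\begin{gather*}
(x-4\sigma)_+^a\leq C\sum_{j\geq0}(2^j\sigma)^{a-2}(x-2^j\sigma)_+^2,\\
\sum_{j\geq0}2^{ja}\min\{(2^{-j}x)^2,(2^{-j}x)^k\}\leq C\Phi(x),
\end{gather*}
and to replace $\sigma$ by $\sigma/4$.
\end{proof}

\section{Optimal higher gradient integrability}\label{secmain}

Fix $s\in(r,s_\Omega)$, and put
\[
a=\max\{2,(n+p)/p\}<n+2,\qquad I=(\tau,2\tau),\quad0<\tau\leq T/2 .
\]
For a function $w$ on $\Omega\times I$ and $\lambda>0$, define
\[
\Theta_w(\lambda)=\iint_{(\Omega\times I)\cap\{|\nabla w|>\lambda\}}|\nabla w|^p,\qquad\Gamma(\lambda)=\tau\int_{\{|\nabla G|>\lambda\}}|\nabla G|^p .
\]

\subsection{Level sets and stationary comparison}

Let $w$ be a strong solution on $I$ with forcing $h$ and $|w|\leq M+1$, where $M$ is as in Lemma \ref{compare}. Set
\[
F=|w_t|+|h|,\qquad\Psi(\sigma)=\sigma^{-a}\iint_{\Omega\times I}(F-\sigma)_+^a,
\]
and assume $F\in L^a(\Omega\times I)$.

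\begin{lemma}\label{level}
There is $C_0$ with the following property. For every $N\geq4$ there are $c_N,C_N>0$ such that, for $\lambda\geq C_0\tau^{-1/p}$,
\[
\Theta_w(N\lambda)\leq C_0N^{p-s}\Theta_w(\lambda/2)+C_N\Gamma(c_N\lambda)+C_N\lambda^p\mathcal S,
\]
where, with $\sup\emptyset=0$,
\[
\mathcal S=\sup\big\{\Psi(\sigma):\ \sigma\geq c_N\lambda^p,\ \ \Psi(\sigma)\geq c_N\lambda^\gamma\sigma^{-n-2}\big\}.
\]
The constants do not depend on $w$, $h$, $\tau$ or $\lambda$.
\end{lemma}

\begin{proof}
Extend $\nabla w$, $\nabla G$ and $F$ by zero outside $\Omega$.

\smallskip
\noindent\textbf{Step 1.} \emph{Selection of cells.}
Let $\rho_0=K/\lambda$, with $K\ge1$ fixed in Step 2. Choose $C_0$ so large that $K^2\lambda^{-p}\leq\tau$ and that $\rho_0$ is small enough for \eqref{RH}, \eqref{sob} and \eqref{interp} to apply below. Partition $\R^n\times I$ into equal cells $Q=P\times J$, where $P$ is a cube of side $\rho_0$ and
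\[
\tfrac12\lambda^{2-p}\rho_0^2\le|J|\le\lambda^{2-p}\rho_0^2 .
\]
These form generation $0$. Subdivide repeatedly, halving the sides and quartering the time intervals.

For a cell of side $\rho$, let $B$ be the ball of radius $\sqrt n\rho$ concentric with $P$, and let $Q^*=4B\times J$. Select the maximal cells with $\fint_{Q^*}|\nabla w|^p>\lambda^p$. They are disjoint and cover $\{|\nabla w|>N\lambda\}$ up to a null set. The set $Q^*$ is contained in the corresponding set of the parent cell. Hence selected cells of positive generation satisfy
\begin{equation}\label{stop}
\fint_{Q^*}|\nabla w|^p\leq2^{n+2}\lambda^p .
\end{equation}

Suppose that $\fint_{Q^*}H>\Lambda$ for a disjoint family of cells and some $H\geq0$. The weak type inequality for the parabolic maximal function, applied to $H\one_{\{H>\Lambda/2\}}$, gives
\begin{equation}\label{weak}
\Lambda\sum|Q|\leq C\iint_{\{H>\Lambda/2\}}H .
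\end{equation}
In particular, the selected cells satisfy $\lambda^p\sum|Q|\leq C\Theta_w(\lambda/2)$.

\smallskip
\noindent\textbf{Step 2.} \emph{Generation $0$.}
Put $\sigma_0=\rho_0^{-p}=K^{-p}\lambda^p$. Test \eqref{strong} with $(w-G)\eta^p$, where $\eta$ is a cutoff between $4B$ and $8B$. This gives
\[
\iint_{Q^*}|\nabla w|^p\leq C\iint_{8B\times J}\big(\sigma_0+|\nabla G|^p+F\big).
\]
For a selected cell the left side exceeds $\lambda^p|Q^*|$, so multiples of $\sigma_0$ can be absorbed once $K$ is large. Since $F\leq2\sigma_0+\sigma_0^{1-a}(F-\sigma_0)_+^a$, we obtain
\[
\lambda^p|Q|\leq\iint_{Q^*}|\nabla w|^p\leq C\iint_{8B\times J}\Big(|\nabla G|^p\one_{\{|\nabla G|>\lambda/K\}}+\sigma_0^{1-a}(F-\sigma_0)_+^a\Big).
\]
If the second integrand has the larger integral for some selected cell, then $\Psi(\sigma_0)\geq c|Q|\geq c\lambda^\gamma\sigma_0^{-n-2}$. In that case $\Psi(\sigma_0)\leq\mathcal S$, provided $c_N$ is small. In either case, bounded overlap shows that the selected cells of generation $0$ contribute at most $C\Gamma(\lambda/K)+C\lambda^p\mathcal S$ to $\Theta_w(N\lambda)$.

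\smallskip
\noindent\textbf{Step 3.} \emph{Bad cells.}
Let $\eps\in(0,1)$, to be fixed in terms of $N$. For generation $j\geq1$ put $\rho_j=2^{-j}\rho_0$ and $\sigma_j=\eps\lambda^{p-1}/\rho_j$. Call a selected cell of that generation \emph{good} if
\begin{equation}\label{good}
\fint_{Q^*}|\nabla G|^p\leq(\eps\lambda)^p\qquad\text{and}\qquad\fint_{Q^*}F^a\leq(2\sigma_j)^a .
\end{equation}
By \eqref{stop}, each remaining cell contributes at most $C\lambda^p|Q|$. By \eqref{weak}, those violating the first condition contribute at most $C_\eps\Gamma(\eps\lambda/2)$ in total.

If the second condition fails, Minkowski's inequality gives
\[
|Q|\leq\sigma_j^{-a}\iint_{Q^*}(F-\sigma_j)_+^a .
\]
By bounded overlap, such cells of generation $j$ have total measure at most $C\Psi(\sigma_j)$. Let $j_0$ be the first generation containing one. Then
\[
\Psi(\sigma_{j_0})\geq|Q|\geq\tfrac12\eps^{n+2}\lambda^\gamma\sigma_{j_0}^{-n-2},\qquad\sigma_{j_0}\geq\eps\lambda^p/K,
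\]
so $\Psi(\sigma_{j_0})\leq\mathcal S$ for small $c_N$. Since $\Psi(\sigma_{j+1})\leq2^{-a}\Psi(\sigma_j)$, all these cells together contribute at most $C\lambda^p\mathcal S$.

\smallskip
\noindent\textbf{Step 4.} \emph{Good cells.}
On a good cell of side $\rho$, replace $w$ by $w(\rho x,\lambda^{2-p}\rho^2t)/(\lambda\rho)$, and rescale $G$, $h$ and $\Omega$ accordingly. We may then assume $\rho=\lambda=1$ and
\[
\|\nabla w\|_{L^p(Q^*)}\leq C,\qquad\|\nabla G\|_{L^p(4B)}+\|F\|_{L^a(Q^*)}\leq C\eps .
\]
Choose $t_*\in J$ at which \eqref{strong} holds and such that $w_*=w(t_*)$ and $F_*=F(t_*)$ satisfy $\|\nabla w_*\|_{L^p(4B)}\leq C$ and $\|F_*\|_{L^a(4B)}\leq C\eps$.

Let $v\in X$ minimize the $p$-energy among functions equal to $w_*-G$ in $\Omega\setminus2B$. Then $v$ is bounded and homogeneous in $2B$, and $\|\nabla v\|_{L^p(2B)}\leq C$. By \eqref{RH}, $\|\nabla v\|_{L^s(B)}\leq C$. The function $\varphi=w_*-G-v$ satisfies $\|\varphi\|_{L^{a'}}\leq C$ by \eqref{sob}, because $a'\leq(n+p)/n$. Testing both equations with $\varphi$ gives
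\begin{equation}\label{c1}
\int_{2B}\D(\nabla w_*,\nabla v)\leq\int_{2B}F_*|\varphi|+\int_{2B}|A(\nabla w_*)-A(\nabla v)|\,|\nabla G|\leq C\eps .
\end{equation}

Next let $z=w-w_*$, extended by zero outside $\Omega$. Since $|z|\leq\int_JF\,dt$, we have $\|z\|_{L^a(Q^*)}\leq C\eps$. By \eqref{interp}, $\|z\|_{L^p(2B\times J)}\leq C\theta+C_\theta\eps$ for every $\theta\in(0,1)$. Subtract \eqref{strong} at the times $t$ and $t_*$, and test with $\eta z$, where $\eta$ is a cutoff between $B$ and $2B$. As $a\geq2$, integration over $J$ gives
\begin{equation}\label{c2}
\iint_{B\times J}\D(\nabla w,\nabla w_*)\leq C\eps^2+C\theta+C_\theta\eps .
\end{equation}

Apply \eqref{defect} twice and use \eqref{c1} and \eqref{c2}. Choosing first $\theta$ and then $\eps$ small in terms of $N$, we find
\[
\iint_{Q\cap\{|\nabla w|>N\}}|\nabla w|^p\leq N^{p-s}+C\int_{B\cap\{|\nabla v|>N/4\}}|\nabla v|^p\leq CN^{p-s},
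\]
with $C$ independent of $N$. In the original variables the bound is $CN^{p-s}\lambda^p|Q|$. Summation by \eqref{weak} completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Proof of \eqref{est}]
By summing over $\tau=2^{-j}T$, it suffices to show
\begin{equation}\label{dyadic}
\iint_{\Omega\times(\tau,2\tau)}|\nabla u|^r\leq C\tau^{1-r/p}\qquad\text{for }0<\tau\leq T/2 .
\end{equation}
For the exponent $p$ this follows from Lemma \ref{bounded}. By finite induction we may assume that \eqref{dyadic} is known for the exponent $\max\{p,r/p'\}$.

\smallskip
\noindent\textbf{Step 1.} \emph{Splitting and truncating the source.}
Let $f=b(x,t,u,\nabla u)$. If $r\leq pm$, put $f_1=f$ and $f_2=0$, and ignore all terms involving $f_2$ below. If $r>pm$, decrease $m$ so that $r=r_m$; then $(n+p)/p<m<n+2$. In this case write $f=f_1+f_2$ with $|f_1|\leq L|\nabla u|^{p-1}$ and $|f_2|\leq\psi$. In both cases the induction hypothesis gives
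\begin{equation}\label{f1}
\iint_{\Omega\times(\tau/4,2\tau)}|f_1|^{r/p}\leq C\tau^{1-r/p}.
\end{equation}

Fix $k>\max\{r/p,n+2\}$ and $t_0\in(\tau/4,\tau/2)$ with $\E(u(t_0))<\infty$. Integrals of the sources are taken over $\Omega\times(t_0,2\tau)$. For $\lambda\geq\lambda_0=C_0\tau^{-1/p}$ and a small $\eta>0$ to be chosen, set
\[
\mu=\eta\lambda^{r/m},\qquad\tilde\mu=\begin{cases}\mu&\text{if }m\leq a,\\ \lambda^{r/(m-1)}&\text{if }m>a,\end{cases}
\]
and
\[
h_1=f_1\one_{\{|f_1|\leq\lambda^p\}},\qquad h_2=f_2\one_{\{|f_2|\leq\tilde\mu\}} .
\]
Let $w$ be given by Lemma \ref{compare} on $(t_0,2\tau)$ with $h=h_1+h_2$. It depends on $\lambda$.

\smallskip
\noindent\textbf{Step 2.} \emph{The comparison error.}
We claim that
\begin{equation}\label{err}
\iint\D(\nabla u,\nabla w)\leq C\iint_{\{|f_1|>\lambda^p\}}|f_1|+CR(\lambda),\qquad\int_{\lambda_0}^\infty\lambda^{r-p-1}R(\lambda)\,d\lambda\leq C .
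\end{equation}
If $m>a$, this follows from \eqref{cmp} with $R(\lambda)=\lambda^{-r}$, since $u-w$ is bounded and $\iint|f_2-h_2|\leq C\tilde\mu^{1-m}$.

If $m\leq a$, then $a=2$ and $p>n\geq2$. Hence $\D(\xi,\zeta)\geq c|\xi-\zeta|^p$ and $\alpha\leq1/2$. The quantity $Y=Y(u-w)$ is bounded by \eqref{cmp}. So \eqref{psob} and \eqref{cmp} show that the left side of \eqref{cmp}, which dominates $cY$, is at most
\[
C\iint_{\{|f_1|>\lambda^p\}}|f_1|+C\|f_2-h_2\|_{L^{\bar p'}}Y^\alpha .
\]
We have $1/(\bar p'(1-\alpha))=1+p/\gamma$. Young's inequality therefore gives the first part of \eqref{err} with
\[
R(\lambda)=\Big(\iint_{\{|f_2|>\mu\}}|f_2|^{\bar p'}\Big)^{1+p/\gamma}.
\]
The relation $r=r_m$ implies $(r/m)(m-\bar p')(1+p/\gamma)=r-p$. Thus
\[
\lambda^{r-p}R(\lambda)=C_\eta P(\mu)^{1+p/\gamma},\qquad P(\mu)=\mu^{m-\bar p'}\iint_{\{|f_2|>\mu\}}|f_2|^{\bar p'} .
\]
Both $\sup P$ and $\int_0^\infty P\,d\mu/\mu$ are at most $C\|\psi\|_{L^m}^m$. This proves \eqref{err}.

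\smallskip
\noindent\textbf{Step 3.} \emph{The term $\mathcal S$.}
On $I$ the weight $(t-t_0)^k$ is comparable to $\tau^k$. Theorem \ref{time} therefore gives $\Psi\leq\Psi_1+\Psi_2$, where
\[
\Psi_1(\sigma)=C\sigma^{-k}\Big(\tau^{1-k}+\iint|h_1|^k\Big),\qquad\Psi_2(\sigma)=C\iint\Phi(|h_2|/\sigma).
\]
Let $\bar m=\max\{a,m\}<n+2$. Since $\Phi(x)\leq x^{\bar m}$, for $\sigma\leq\mu$ we have
\[
\Psi_2(\sigma)\leq C\sigma^{-\bar m}\mu^{\bar m-m}\leq C\mu^{n+2-m}\sigma^{-n-2}=C\eta^{n+2-m}\lambda^\gamma\sigma^{-n-2}.
\]
Given $N$, fix $\eta$ so that $C\eta^{n+2-m}\leq c_N/2$. Any $\sigma\leq\mu$ that enters the definition of $\mathcal S$ then satisfies $\Psi_2(\sigma)\leq\Psi(\sigma)/2$, and hence $\Psi(\sigma)\leq2\Psi_1(\sigma)$. Both $\Psi_1$ and $\Psi_2$ are nonincreasing, so
\[
\mathcal S\leq\mathcal S_1(\lambda):=2\Psi_1(c_N\lambda^p)+\Psi_2(\mu).
\]
By Fubini's theorem and \eqref{f1},
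\begin{equation}\label{S}
\int_{\lambda_0}^\infty\lambda^{r-1}\mathcal S_1(\lambda)\,d\lambda\leq C_N\Big(\tau^{1-k}\lambda_0^{r-pk}+\iint|f_1|^{r/p}+\iint|f_2|^m\Big)\leq C_N\tau^{1-r/p}.
\end{equation}
For the term $\Psi_2(\mu)$ we used that $\lambda^{r-1}d\lambda$ is a multiple of $\mu^{m-1}d\mu$. The resulting integral converges because either $a<m<k$, or else $m<k$ and $|h_2|\leq\mu$.

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}
Use \eqref{defect} to pass from $u$ to $w$, apply Lemma \ref{level}, and use \eqref{defect} again to return to $u$. With \eqref{err} we obtain, for $\lambda\geq\lambda_0$,
\begin{multline*}
\Theta_u(2N\lambda)\leq C_1N^{p-s}\Theta_u(\lambda/4)\\
+C_N\Big(\iint_{\{|f_1|>\lambda^p\}}|f_1|+R(\lambda)+\Gamma(c_N\lambda)+\lambda^p\mathcal S_1(\lambda)\Big),
\end{multline*}
where $C_1$ is independent of $N$. Multiply by $\lambda^{r-p-1}$ and integrate over $(\lambda_0,\Lambda)$. By \eqref{f1}, \eqref{err}, \eqref{S} and $G\in W^{1,r}$, the last bracket contributes at most $C_N\tau^{1-r/p}$.

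Put $\mathcal I(\Lambda)=\int_0^\Lambda\lambda^{r-p-1}\Theta_u(\lambda)\,d\lambda$, which is finite. After changing variables we have
\[
\mathcal I(2N\Lambda)\leq\mathcal I(2N\lambda_0)+C_2N^{r-s}\mathcal I(2N\Lambda)+C_N\tau^{1-r/p}.
\]
Fix $N$ with $C_2N^{r-s}\leq1/2$. By Lemma \ref{bounded}, $\mathcal I(2N\lambda_0)\leq C\tau^{1-r/p}$. Absorb the middle term and let $\Lambda\to\infty$. Since $(r-p)\mathcal I(\infty)=\iint_{\Omega\times I}|\nabla u|^r$, this proves \eqref{dyadic}.
\end{proof}

\section{Counterexamples to further improvement}\label{secex}

\begin{proof}[Proof of Proposition \ref{sharp1}]
(i) By \cite[Proposition 1.9]{LZ} there is a continuous, compactly supported $\phi$ whose solution with $b=0$ satisfies $\nabla u\notin L^{p+\eps}(\Omega_T)$ for every $\eps>0$. Suppose that \eqref{est} holds with $\delta^{-\omega}$ on the right, where $\omega<(r-p)/p$. For $p+\eps<r$, H\"older's inequality gives
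\[
\iint_{\Omega\times(\delta,2\delta)}|\nabla u|^{p+\eps}\leq C\delta^{1-(1+\omega)(p+\eps)/r}.
\]
For small $\eps$ the exponent is positive. Summing over dyadic $\delta$ gives a contradiction.

(ii) Let $U(x)=(1-|x|^{p'})_+^{p'}$, a profile also used in \cite{LZ}. The field $A(\nabla U)$ is a multiple of $(1-|x|^{p'})_+x$, so its divergence is bounded. Put
\[
\theta_0=\frac{m(p-1)+2-p}{n+2-m}.
\]
Then $\theta_0>1$ and $r_m=p-2+(n+2)\theta_0$. Choose $\theta>\theta_0$ with $r>p-2+(n+2)\theta$, and set
\[
\lambda_j=2^j,\qquad\rho_j=\lambda_j^{-\theta},\qquad\tau_j=\lambda_j^{2-p}\rho_j^2 .
\]
The $\tau_j$ are summable, so for $j\geq j_0$ there are disjoint intervals $(t_j,t_j+\tau_j)\subset(1/2,1)$. With a nonzero $0\leq\chi\in C_c^\infty(0,1)$, let
\[
u=\sum_{j\geq j_0}\lambda_j\rho_j\,\chi\Big(\frac{t-t_j}{\tau_j}\Big)U\Big(\frac x{\rho_j}\Big),\qquad b=\partial_tu-\dv A(\nabla u).
\]
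The series converges uniformly and in the energy space, and $u$ vanishes near $\partial\Omega$. Moreover,
\[
\iint|b|^m\leq C\sum_j\lambda_j^{(\theta_0-\theta)(n+2-m)}<\infty,\qquad\iint|\nabla u|^r=c\sum_j\lambda_j^{r+2-p-(n+2)\theta}=\infty .\qedhere
\]
\end{proof}

For the next proof and for the appendix, put
\begin{equation}\label{kappa}
\kappa=\min\{1,(n-1)/p\},\qquad\text{so that}\qquad q_*=p+1/\kappa .
\end{equation}
Thin cones are a classical source of examples; see \cite{ALV} and the work of Krol' and Maz'ya discussed there. For $p<n-1$ we place them along a Cantor set.

\begin{proof}[Proof of Proposition \ref{sharp2}]
\textbf{Step 1.} \emph{The domain and the solution.}
Write $x=(x_1,x'',x_n)$, where $x''$ is absent if $n=2$. Let $d=(n-1-p)_+$, so that $n-d=\kappa q_*$. If $d=0$, let $K=\{0\}$. Otherwise $d<n-2$, and we let $K\subset[0,1]^{n-2}$ be an Ahlfors $d$-regular Cantor set. For a large integer $j$, put $\mathrm d(x'')=\dist(x'',K)$ and
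\begin{gather*}
\Sigma=\{0\}\times K\times\{0\},\qquad\mathcal N=\{\dist(x,\Sigma)<1\},\\
S_j=\{x_n\leq-j(|x_1|+\mathrm d(x''))\}.
\end{gather*}
Over the cube $\{|x_i|<3,\ i<n\}$, and with a sufficiently large height $H=H(j)$, define the Lipschitz domain
\[
\Omega=\begin{cases}\{-j(|x_1|+\mathrm d(x''))<x_n<H\}&\text{in the Dirichlet case},\\ \{-H<x_n<j^2|x_1|-j\,\mathrm d(x'')\}&\text{in the Neumann case}.\end{cases}
\]
Take a nonzero $b\in C_c^\infty(\Omega\cap\{|x_n|>2\})$. In the Dirichlet case let $b\geq0$. In the Neumann case let $b$ be odd in $x_1$ and nonnegative for $x_1>0$. Let $v\in X$ solve $-\dv A(\nabla v)=b$, with mean zero in the Neumann case. It is bounded, and $u(x,t)=v(x)$ solves \eqref{P} with $\phi=v$.

In the Dirichlet case $v>0$, and we let $V_j$ be its extension by zero. In the Neumann case $v$ is odd by uniqueness. Testing with $\min\{v,0\}\one_{\{x_1>0\}}$ and using the strong minimum principle, we get $v>0$ for $x_1>0$. We then flatten and reflect:
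\[
V_j(x)=v\big(|x_1|+j^{-2}(x_n+j\,\mathrm d(x''))_+,\ x'',\ x_n\big),\qquad x\in\mathcal N .
\]
In both cases $V_j\in W^{1,p}(\mathcal N)$ vanishes on $S_j\cap\{x_1=0\}$. In $\mathcal N\setminus S_j$ it is a positive weak solution of
\[
\dv\big(P^{\mathsf T}A(P\nabla V_j)\big)=0
\]
for a matrix field $P(x)$ with $|P-\mathrm{Id}|\leq2/j$.

\smallskip
\noindent\textbf{Step 2.} \emph{Slow decay.}
Fix $\omega>1-\kappa$ with $r(1-\omega)>\kappa q_*$. We claim that there are $\theta\in(0,1/2)$ and $j$ such that
\begin{equation}\label{slow}
V_j(z+\theta\rho e_n)\geq\theta^\omega V_j(z+\rho e_n)\qquad\text{for all }z\in\Sigma,\ \rho\leq1/4 .
\end{equation}
Fix $\theta$, and suppose that \eqref{slow} fails for each large $j$ at some $z_j,\rho_j$. Along a subsequence, the sets $(K-z_j'')/\rho_j$ converge locally to a closed set $K_\infty$ of locally finite $\mathcal H^d$ measure. Put $S=\{0\}\times K_\infty\times(-\infty,0]$.

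Every compact subset of the connected set $B_4\setminus S$ eventually avoids the rescaled $S_j$. By the Harnack, H\"older and Caccioppoli estimates, a subsequence of $V_j(z_j+\rho_jx)/V_j(z_j+\rho_je_n)$ converges locally uniformly there. Since $P\to\mathrm{Id}$, the limit $V$ is a positive $p$-harmonic function. It satisfies
\begin{equation}\label{limit}
V(e_n)=1,\qquad V(\theta e_n)\leq\theta^\omega .
\end{equation}

If $p\leq n-1$, then $S$ has locally finite $\mathcal H^{n-p}$ measure, hence zero $p$-capacity. So $\min\{V,1\}$ extends to a $p$-superharmonic function in $B_4$; see \cite[Chapters 2 and 7]{HKM}. Harnack's inequality near $e_n$ and the weak Harnack inequality give $V(\theta e_n)\geq c(n,p)$. As $\omega>0$, this contradicts \eqref{limit} for small $\theta$.

If $p>n-1$, then $S$ is the negative $x_n$-axis. By \cite[Theorem A]{ALV}, each cone $\mathcal C=\{x_n>|x|\cos\vartheta\}$ with $0<\vartheta<\pi$ carries a positive homogeneous $p$-harmonic function $U$ vanishing on $\partial\mathcal C$, and its degree $\omega_0$ tends to $1-(n-1)/p=1-\kappa$ as $\vartheta\to\pi$. Fix $\vartheta$ with $\omega_0<\omega$. Harnack's inequality gives $V\geq cU$ on $\mathcal C\cap\partial B_1$, with $c$ independent of $\theta$. By comparison, $V(\theta e_n)\geq c\theta^{\omega_0}$. This again contradicts \eqref{limit} for small $\theta$, and \eqref{slow} follows.

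\smallskip
\noindent\textbf{Step 3.} \emph{Failure of integrability.}
Fix $\theta$ and $j$ as in \eqref{slow}, and let $\rho=\theta^i/4$ with $i\in\mathbb N$. Iteration and Harnack's inequality give $V_j\geq c\rho^\omega$ on $B_{\rho/2}(z+\rho e_n)$ for all $z\in\Sigma$. On the other hand, $V_j=0$ on the disc $\{x_1=0\}\cap B_{\rho/(4j)}(z-\rho e_n)$. Poincar\'e's inequality yields
\[
\int_{B_{2\rho}(z)}|\nabla V_j|^r\geq c\rho^{n-r(1-\omega)} .
\]
The set $\Sigma$ contains at least $c\rho^{-d}$ points at mutual distance at least $4\rho$. Hence
\[
\int_{\mathcal N}|\nabla V_j|^r\geq c\rho^{\kappa q_*-r(1-\omega)}\to\infty\qquad\text{as }i\to\infty .
\]
Therefore $\nabla v\notin L^r(\Omega)$.
\end{proof}

\appendix
\section{A boundary elliptic estimate}

Assertion (ii) of Theorem \ref{main} is known. For $x\in\partial\Omega$, small $\rho$, and $v$ homogeneous in $B_{4\rho}(x)$, one has
\[
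\sup_{\Omega\cap B_\rho(x)}|\nabla v|^p\leq C\rho^{-n}\int_{\Omega\cap B_{4\rho}(x)}|\nabla v|^p .
\]
For convex domains this is the theorem of Banerjee and Lewis \cite{BL}. For $C^{1,\theta}$ domains it follows from Lieberman's boundary estimates \cite{Li}. The interior gradient bound and a covering then give \eqref{RH} for all $s$.

For assertion (i) we use Savar\'e's method of translations \cite{Sa} and the interior Calder\'on--Zygmund estimate \cite{Iw,KZ}. The latter states that if $v\in W^{1,p}(2B)$ solves $\dv A(\nabla v)=\dv J$ in $2B$ and $p<q<\infty$, then
\begin{equation}\label{CZ}
\fint_B|\nabla v|^q\leq C\Big(\fint_{2B}|\nabla v|^p\Big)^{q/p}+C\fint_{2B}|J|^{q/(p-1)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
It suffices to prove \eqref{RH} for $s=q_*$, because Gehring's lemma \cite[Chapter V]{Gi}, applied to $|\nabla v|\one_\Omega$, then raises the exponent. By \eqref{CZ} with $J=0$, covering and scaling, we need only treat the following situation.

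Let $\ell:\R^{n-1}\to\R$ be Lipschitz with $\ell(0)=0$. Put
\[
Z(x',y)=(x',\ell(x')+y),\qquad U_R=Z(\{|x'|<R,\ |y|<R\}),
\]
and let $U_R^\pm$ be the parts where $\pm y>0$. Assume that $\Omega\cap U_9=U_9^+$, that $v$ is homogeneous in a ball containing $U_9$, and that $\int_{U_8^+}|\nabla v|^p=1$. In the Neumann case we subtract the mean of $v$ over $U_8^+$. In the Dirichlet case we extend $v$ by zero. We must show
\begin{equation}\label{goal}
\|\nabla v\|_{L^{q_*}(\Omega\cap B_c)}\leq C,
\end{equation}
where $c$ and $C$ now depend only on $n$, $p$ and the Lipschitz constant of $\ell$.

\smallskip
\noindent\textbf{Step 1.} \emph{Energy in a boundary layer.}
Let $S_h=Z(\{|x'|<6,\ 0<y<h\})$. We claim that
\begin{equation}\label{strip}
\int_{S_h}|\nabla v|^p\leq Ch\qquad\text{for }0<h<c .
\end{equation}
Take a Lipschitz cutoff $\zeta$ between $U_6$ and $U_7$, and put $v_\pm(x)=v(x\pm h\zeta(x)e_n)$. The maps $x\mapsto x\pm h\zeta e_n$ are bi-Lipschitz maps of $U_8$ onto itself, with differential $\mathrm{Id}+O(h)$.

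In the Neumann case, the map with the plus sign sends $U_8^+$ into $U_8^+\setminus S_h$. By the minimality of $v$,
\[
1\leq\int_{U_8^+}|\nabla v_+|^p\leq(1+Ch)\Big(1-\int_{S_h}|\nabla v|^p\Big).
\]
In the Dirichlet case, $v_--v$ is an admissible test function. Hence
\[
\int_{U_8^+}\big(|\nabla v_-|^p-|\nabla v|^p-pA(\nabla v)\cdot\nabla(v_--v)\big)\leq Ch .
\]
The integrand is nonnegative by convexity. On $S_h$ we have $v_-=0$, so there it equals $(p-1)|\nabla v|^p$. This proves \eqref{strip} in both cases.

After flattening and reflection, $v$ solves an equation of $p$-Laplace type with bounded measurable coefficients. So $|v|\leq C$ in $U_7^+$. Caccioppoli's inequality bounds the energy in a boundary ball of radius $\rho$ by $C\rho^{n-p}$, and \eqref{strip} bounds it by $C\rho$. With $\kappa$ from \eqref{kappa}, we obtain
\begin{equation}\label{morrey}
\int_{\Omega\cap B_\rho(x)}|\nabla v|^p\leq C\rho^{n-\kappa p}\qquad\text{for }x\in\partial\Omega\cap U_5,\ \rho<c .
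\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{An equation across the boundary.}
We construct an extension $\tilde v$ of $v$ with $\|\nabla\tilde v\|_{L^p(U_4)}\leq C$ and $\dv A(\nabla\tilde v)=\dv J$ in $U_4$, where $J=0$ in $U_4^+$ and
\begin{equation}\label{J}
|J(Z(x',-y))|^{1/(p-1)}\leq C\min\{W(x'),y^{-\kappa}\},\qquad\|W\|_{L^p(\R^{n-1})}\leq C .
\end{equation}
Let $\eta$ be a standard mollifier on $\R^{n-1}$, write $\eta_y=y^{1-n}\eta(\cdot/y)$, and let $\mathcal M$ be the maximal operator on $\R^{n-1}$.

\emph{The Neumann case.} By \eqref{strip}, the averages $h^{-1}\int_0^hv(Z(\cdot,y))\,dy$ are bounded in $W^{1,p}(\{|x'|<6\})$. So is their limit, the trace of $v$. Multiplying the trace by a cutoff, we obtain $v_0$ that agrees with it for $|x'|<4$ and is bounded in $W^{1,p}\cap L^\infty(\R^{n-1})$. Define
\[
\tilde v(Z(x',-y))=(\eta_y*v_0)(x')\qquad\text{for }0<y<4 .
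\]
At this point $|\nabla\tilde v|$ is bounded by each of $C\mathcal M(\nabla v_0)(x')$, $Cy^{-(n-1)/p}\|\nabla v_0\|_{L^p}$ and $Cy^{-1}\|v_0\|_{L^\infty}$. Thus $J=A(\nabla\tilde v)\one_{U_4^-}$ and $W=\mathcal M(\nabla v_0)$ have the required properties.

\emph{The Dirichlet case.} Let $\tilde v$ be the extension by zero. For Lipschitz $\varphi$ with compact support in $U_6$, put $\Lambda(\varphi)=\int A(\nabla\tilde v)\cdot\nabla\varphi$. The function $\varphi\min\{y_+/h,1\}$ is an admissible test function. Using \eqref{strip} and H\"older's inequality, we get
\[
|\Lambda(\varphi)|\leq C\limsup_{h\to0}\frac1h\int_{S_h}|\nabla v|^{p-1}|\varphi|\leq C\|\varphi(Z(\cdot,0))\|_{L^p}.
\]
Hence $\Lambda(\varphi)=\int f(x')\varphi(Z(x',0))\,dx'$ for some $f$ with $\|f\|_{L^{p'}(\R^{n-1})}\leq C$.

Now let $\varphi$ be supported in $U_4$, and put $\hat\varphi(x',y)=\varphi(Z(x',-y))$ and $\tilde\eta(z)=z\eta(z)$. Differentiate $\iint f(x')\eta(z)\hat\varphi(x'+yz,y)\,dz\,dx'$ in $y$ and integrate over $(0,4)$. This gives
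\[
\Lambda(\varphi)=-\int_0^4\!\!\int\big((\eta_y*f)\,\partial_y\hat\varphi+(\tilde\eta_y*f)\cdot\nabla_{x'}\hat\varphi\big)\,dx'\,dy .
\]
So $\Lambda(\varphi)=\int J\cdot\nabla\varphi$ for a field $J$ vanishing in $U_4^+$, with
\[
|J(Z(x',-y))|\leq C\big(|\eta_y*f|+|\tilde\eta_y*f|\big)(x')\leq C\mathcal Mf(x').
\]
For small $y$ and $|x'|<4$, each component of these convolutions equals $\Lambda(\varphi)$ for some $\varphi$ supported in $B_{Cy}(Z(x',0))$ with $|\nabla\varphi|\leq Cy^{-n}$. By \eqref{morrey} it is at most $Cy^{-\kappa(p-1)}$. For $c\leq y<4$ the same bound follows from $\|f\|_{L^{p'}}\leq C$. This proves \eqref{J} with $W=(\mathcal Mf)^{1/(p-1)}$.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
Since $q_*=p+1/\kappa$, \eqref{J} gives
\[
\int_{U_4}|J|^{q_*/(p-1)}\leq C\int_{\R^{n-1}}\int_0^\infty\min\{W,y^{-\kappa}\}^{q_*}\,dy\,dx'=C\int_{\R^{n-1}}W^p\,dx'\leq C .
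\]
Applying \eqref{CZ} to $\tilde v$ on a ball $B_{2c}\subset U_4$ proves \eqref{goal}.
\end{proof}

\end{document}
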